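\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\SO}{\mathcal S_\Omega}
\newcommand{\nr}{\frac nr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Exact ranges for Toeplitz and Hankel operators]{The exact range of exponents for Toeplitz operators, Hankel operators and weak factorization in tube domains over symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the usual criteria for the boundedness of Toeplitz and Hankel operators from a Bergman space $A^p_\alpha$ to an analytic Besov space are valid in a tube over a symmetric cone of dimension $n$ and rank $r$. For $p<2+2\alpha/(\nr-1)$ the estimates with loss need no hypothesis on the Bergman projection in $L^p_\alpha$. From this exponent on, the criteria are false. The same threshold gives the exact range of Luecking's embedding theorem and of weak factorization.
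\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\ge3$, is an irreducible symmetric cone with rank $r$ and determinant $\Delta$ (see \cite{FK}), and $\cD=\R^n+i\Omega$. On $\cD$ we often abbreviate $\Delta(\im z)$ to $\Delta$. We put
\[
a=\nr-1,\qquad dV_\alpha=\Delta^{\alpha-\nr}(y)\,dx\,dy,\qquad d\lambda=\Delta^{-\frac{2n}r}(y)\,dx\,dy .
\]
The (quasi-)norm of $L^p_\alpha=L^p(\cD,dV_\alpha)$ is
\[
\|f\|_{p,\alpha}=\|\Delta^{(\alpha+\nr)/p}f\|_{L^p(\lambda)} .
\]
The holomorphic functions in $L^p_\alpha$ form the Bergman space $A^p_\alpha$, which is nonzero exactly when $\alpha>a$. For $\nu>a$, let $\langle\cdot,\cdot\rangle_\nu$ be the inner product of $L^2_\nu$. The Bergman projection is
\[
P_\nu f(z)=\int_\cD K_\nu(z,w)f(w)\,dV_\nu(w),\qquad K_\nu(z,w)=c_\nu\Delta^{-\nu-\nr}\Big(\frac{z-\bar w}{i}\Big).
\]

Let $\Box=\Delta(\frac1i\frac{\partial}{\partial x})$. For $1<q<\infty$ and $\beta\in\R$, the analytic Besov space $\B^q_\beta$ consists of the holomorphic functions, taken modulo the kernel of $\Box^m$, for which
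\[
\|F\|_{\B^q_\beta}=\|\Box^mF\|_{q,\beta+mq}<\infty .
\]
All large integers $m$ give the same space up to isomorphism \cite{BBGRS}.

Two indices recur in this theory:
\[
q_\alpha=1+\frac\alpha a,\qquad \tilde q_\alpha=q_\alpha+1+\frac1a .
\]
No projection $P_\sigma$ is bounded on $L^p_\alpha$ when $p\ge\tilde q_\alpha$, because its kernel is then not in the dual space. The projection $P_\alpha$ is bounded for $2\le p<q_\alpha+1$ (see \cite{BBGRS}). The exact range is known for Lorentz cones through the decoupling theorem of \cite{BD}. To our knowledge it is open in higher rank; see \cite{CP3}.

Nana and Sehba \cite{NS2} characterized the bounded Toeplitz and Hankel operators from $A^p_\alpha$ to $\B^q_\beta$ and derived weak factorizations. When $q<p$ they assume that some Bergman projection is bounded on $L^p_\alpha$. The link between these results and the projection is also pointed out in \cite{AB}. In the unit ball there is no restriction on $p$, so one may hope that the assumption is an artefact of the proofs. We show that it can be weakened but not dropped. The right condition is
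\[
p<2q_\alpha ,
\]
in every rank and for every weight.

\section{Statement of results}

For the first two theorems we fix $1<p,q<\infty$, $\alpha,\nu>a$ and $\beta\in\R$ with
\[
\beta':=\beta+(\nu-\beta)q'>a .
\]
This says that $A^{q'}_{\beta'}\ne\{0\}$, as the duality arguments of \cite{NS2} also require. We fix a large integer $m$ and put $\sigma=\nu+m$, $p_0=\min\{p,q\}$ and
\[
\tau_1=\frac{\alpha+\nr}p,\qquad \tau_2=\frac{\beta'+\nr}{q'}=\nu+\nr-\frac{\beta+\nr}q,\qquad \tau=\tau_1+\tau_2 .
\]
Define $s$, $\gamma$ and $\beta_0$ by
\[
\frac1s=\frac1p+\frac1{p_0'},\qquad \frac{\gamma+\nr}s=\tau,\qquad \frac{\beta_0+\nr}{p_0}=\frac{\beta+\nr}q .
\]
If $p\le q$, then $s=1$ and $s'=\infty$. If $q<p$, then $s'=pq/(p-q)$, $\gamma/s=\alpha/p+\beta'/q'$ and $\beta_0=\beta$. In both cases $\gamma>a$. Our results involve two conditions:
\begin{itemize}
\item[(R)] $p\le q$ or $p<2q_\alpha$;
\item[(P)] $P_\nu$ extends to a bounded operator from $L^{p_0}_{\beta_0}$ to $\B^q_\beta$.
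\end{itemize}
Condition (P) does not involve $\alpha$. It holds automatically when $q\ge2$, and more generally when $q'<q_{\beta'}$ (Proposition \ref{prop:products}).

\medskip
We begin with the Toeplitz operator of a positive Radon measure $\mu$,
\[
T^\nu_\mu f(z)=\int_\cD K_\nu(z,w)f(w)\,d\mu(w).
\]
Its class in $\B^q_\beta$ is determined by $\Box^mT^\nu_\mu f=c\,T^\sigma_\mu f$. So we call it bounded from $A^p_\alpha$ to $\B^q_\beta$ if, for all $f\in A^p_\alpha$, the integral $T^\sigma_\mu f$ converges absolutely and $\|T^\sigma_\mu f\|_{q,\beta+mq}\le C\|f\|_{p,\alpha}$. Fix $\delta\in(0,1)$, let $B_\delta(z)$ be the ball of the Bergman metric, and put
\[
\hat\mu(z)=\mu(B_\delta(z))\,\Delta^{-\tau}(\im z).
\]
The criterion of \cite{NS2}, which follows that of Pau and Zhao \cite{PZ1} in the ball, reads $\hat\mu\in L^{s'}(\lambda)$. Related results for homogeneous Siegel domains are in \cite{CP2}.

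\begin{theorem}\label{thm:T}
The following assertions are equivalent.
\begin{itemize}
\item[(a)] For every positive Radon measure $\mu$, the operator $T^\nu_\mu$ is bounded from $A^p_\alpha$ to $\B^q_\beta$ if and only if $\hat\mu\in L^{s'}(\lambda)$.
\item[(b)] Conditions {\rm(R)} and {\rm(P)} hold.
\end{itemize}
In that case $\|T^\nu_\mu\|\simeq\|\hat\mu\|_{L^{s'}(\lambda)}$. In particular, for $2\le q<p$ the criterion is valid if $p<2q_\alpha$, while for every $p\ge2q_\alpha$ there is a bounded $T^\nu_\mu$ with $\hat\mu\notin L^{s'}(\lambda)$.
\end{theorem}

The small Hankel operator with symbol $b\in A^2_\nu$ is $h_bf=P_\nu(b\bar f)$. Let $\|h_b\|\in[0,\infty]$ be its norm from $A^p_\alpha$ to $\B^q_\beta$, computed on the dense subspace $A^p_\alpha\cap H^\infty$. For the ball see \cite{BL,PZ2}. The criteria of \cite{NS2} involve the quantity
\[
\|b\|_*=\|\Delta^{\sigma+\nr-\tau}\Box^mb\|_{L^{s'}(\lambda)} .
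\]
This is a weighted Bloch norm if $p\le q$, and the norm of $\B^{s'}_{\gamma+(\nu-\gamma)s'}$ if $q<p$.

\begin{theorem}\label{thm:H}
We have $\|h_b\|\simeq\|b\|_*$ for all $b\in A^2_\nu$ if and only if {\rm(R)} and {\rm(P)} hold. In particular, for $2\le q<p$ this happens if and only if $p<2q_\alpha$.
\end{theorem}

Luecking's embedding theorem with loss \cite{Lu} was proved for $\cD$ in \cite{NS1}, assuming that a projection is bounded on $L^p_\alpha$. Calzi and Peloso \cite[Theorem 5.5]{CP1} extended it to homogeneous Siegel domains under an assumption of atomic decomposition type. For $\cD$ the exact range is as follows.

\begin{theorem}\label{thm:C}
Let $0<q<p<\infty$ and $\alpha>a$. The condition
\begin{equation}\label{eq:Lue}
\mu(B_\delta(\cdot))\,\Delta^{-\frac qp(\alpha+\nr)}\in L^{p/(p-q)}(\lambda)
\end{equation}
characterizes the positive measures $\mu$ for which $A^p_\alpha$ embeds continuously in $L^q(\mu)$ if and only if $p<2q_\alpha$.
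\end{theorem}

Let $A^p_\alpha\otimes A^q_\beta$ be the Banach space of sums $\sum f_jg_j$ with $\sum\|f_j\|_{p,\alpha}\|g_j\|_{q,\beta}<\infty$, normed by the infimum of the latter sums. In the ball, this weak product is the Bergman space predicted by H\"older's inequality \cite{PZ2}. Sufficient conditions for $\cD$ are given in \cite{NS2}. The next theorem settles the question.

\begin{theorem}\label{thm:W}
Let $1<p,q<\infty$, $\alpha,\beta>a$, $\frac1s=\frac1p+\frac1q<1$ and $\frac\gamma s=\frac\alpha p+\frac\beta q$. Then
\[
A^s_\gamma=A^p_\alpha\otimes A^q_\beta\quad\Longleftrightarrow\quad p<2q_\alpha\ \text{ and }\ q<2q_\beta .
\]
\end{theorem}

Note that $2q_\alpha-\tilde q_\alpha=(\alpha-1)/a$. So whenever $\alpha>1$, which is automatic for $n\ge4$, the positive results cover exponents at which every Bergman projection is unbounded. For the unweighted spaces over the Lorentz cone in $\R^3$, for instance, the projections are unbounded for $p\ge7$, and $A^s=A^p\otimes A^q$ holds exactly when $p,q<8$.

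Two questions are left open. We do not determine the full range of (P) for $q<2$, which is a form of the Bergman projection problem. We also give no substitute for the criteria when (R) fails.

The use of random sums of kernels is due to Luecking \cite{Lu} and, for these operators, to Pau and Zhao \cite{PZ1,PZ2}. Our positive results come from estimating such sums only on average, which requires a positive operator on $L^{p/2}_\alpha$ in place of the projection on $L^p_\alpha$. The index $2q_\alpha$ is known from the mixed norm theory of \cite{BBPR,BBGR}. From \cite{BBGR} we take the Littlewood--Paley decomposition and the idea of testing on random exponential sums. The counterexamples rest on an inequality for Laplace transforms, Lemma \ref{lem:Laplace}.

We write $A\lesssim B$ for $A\le CB$ with $C$ depending only on the fixed parameters, and $A\simeq B$ for a two-sided estimate. The letter $c$ is a nonzero constant, positive when it occurs in an exponential. The $X_j$ are independent random signs, and $\E$ is the expectation.

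\section{Some useful notions and results}

\subsection{Bergman metric and Bergman kernels}
The facts in this subsection can be found in \cite{BBGNPR,BBGRS,BIN}. The measure $\lambda$ and the Bergman metric are invariant under real translations and under linear automorphisms of $\Omega$. If $w,w'$ are at bounded distance, then $\Delta(\im w)\simeq\Delta(\im w')$ and, by Kor\'anyi's lemma,
\begin{equation}\label{eq:Kor}
|K_\omega(z,w)|\simeq|K_\omega(z,w')|\qquad(z\in\cD).
\end{equation}
A holomorphic function $F$ satisfies $|F(z)|^t\lesssim\int_{B_\delta(z)}|F|^td\lambda$ for $t>0$. Hence, for a separated set $\{z_j\}$ and a positive measure $\mu$,
\begin{gather}
\sum_j|F(z_j)|^t\Delta^{\omega+\nr}(\im z_j)\lesssim\|F\|^t_{t,\omega},\label{eq:samp}\\
\int|F|^t\,d\mu\lesssim\int|F(z)|^t\mu(B_\delta(z))\,d\lambda(z).\label{eq:mean}
\end{gather}
The balls of a lattice split into finitely many families, each consisting of balls at mutual distance at least $1$. So every measurable function $D$ satisfies
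\begin{equation}\label{eq:discr}
\int|D|^t\,d\lambda\lesssim\sup\Big\{\sum_j|D(z_j)|^t:\ \{z_j\}\text{ finite and $1$-separated}\Big\}.
\end{equation}

We have $\Box^j_zK_\nu(z,w)=cK_{\nu+j}(z,w)$. If $b\in A^2_\nu$, then $\Delta^j\Box^jb\in L^2_\nu$ and
\begin{equation}\label{eq:repr}
b=c\,P_\nu(\Delta^j\Box^jb).
\end{equation}
Let $P^+_\sigma$ be the operator obtained from $P_\sigma$ by replacing $K_\sigma$ with $|K_\sigma|$.

\begin{lemma}[\cite{Se}]\label{lem:plus}
Let $\omega>a$ and $1\le t<q_\omega$. Then $P_\sigma^+$ is bounded on $L^t_\omega$ for all large $\sigma$. Since $q_\omega>2$, this covers all $t\in[1,2]$.
\end{lemma}

\subsection{Random sums of kernels}
Fix a large integer $N$. For $0<p<\infty$ and $\alpha>a$ put
\[
k_w(z)=k^{p,\alpha}_w(z)=\Delta^{N-(\alpha+\nr)/p}(\im w)\,\Delta^{-N}\Big(\frac{z-\bar w}{2i}\Big).
\]
Each $k_w$ is bounded, and $\|k_w\|_{p,\alpha}$ is finite and independent of $w$.

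\begin{lemma}\label{lem:random}
Let $0<p<2q_\alpha$ and let $\{z_j\}$ be separated. For finite sequences $(c_j)$,
\[
\E\Big\|\sum_jX_jc_jk_{z_j}\Big\|^p_{p,\alpha}\lesssim\sum_j|c_j|^p .
\]
\end{lemma}

\begin{proof}
By Khinchine's inequality, the left side is comparable to
\[
\int\Big(\sum_j|c_jk_{z_j}|^2\Big)^{p/2}dV_\alpha .
\]
If $p\le2$, we conclude by subadditivity. If $p>2$, take disjoint balls $B_j$ of a fixed radius centred at the $z_j$, and set
\[
\varphi=\sum_j|c_j|^2\Delta^{-2(\alpha+\nr)/p}(\im z_j)\mathbf 1_{B_j}.
\]
Then $\|\varphi\|_{p/2,\alpha}^{p/2}\simeq\sum|c_j|^p$. By \eqref{eq:Kor}, $\sum|c_jk_{z_j}|^2\lesssim P^+_{2N-n/r}\varphi$. Lemma \ref{lem:plus} applies because $p/2<q_\alpha$.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $1\le t<\infty$, and assume that $p\le t$ or $p<2q_\alpha$. Let $T$ be a real-linear map from the span of the $k_w$ to holomorphic functions, with $\|Tf\|_{t,\omega}\le\|f\|_{p,\alpha}$. Suppose that
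\[
D(w)=\Delta^{(\omega+\nr)/t}(\im w)\,(Tk_w)(w)
\]
is measurable. Then $\|D\|_{L^\ell(\lambda)}\lesssim1$, where $\frac1\ell=(\frac1t-\frac1p)_+$.
\end{lemma}

\begin{proof}
If $p\le t$, apply \eqref{eq:samp} to $Tk_w$ and the single point $w$. Otherwise take a finite $1$-separated set $\{z_j\}$ and numbers $c_j\ge0$, and put $f=\sum X_jc_jk_{z_j}$. We have $c_j(Tk_{z_j})(z_j)=\E[X_j\,Tf(z_j)]$. So Jensen's inequality, \eqref{eq:samp} and Lemma \ref{lem:random} give
\[
\sum_jc_j^t|D(z_j)|^t\lesssim\E\|Tf\|^t_{t,\omega}\le\big(\E\|f\|^p_{p,\alpha}\big)^{t/p}\lesssim\Big(\sum_jc_j^p\Big)^{t/p}.
\]
By duality $\sum|D(z_j)|^\ell\lesssim1$, and \eqref{eq:discr} finishes the proof.
\end{proof}

\subsection{Littlewood--Paley decomposition}
We regard $\R^n$ as a Euclidean Jordan algebra with unit $e$ and inner product $(x|y)=\tr(xy)$. We write $x\le y$ if $y-x\in\overline\Omega$, and put
\[
J(\eta,C)=\{\xi:\ C^{-1}\eta\le\xi\le C\eta\},\qquad d^*y=\Delta^{-\nr}(y)\,dy .
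\]
The measure $d^*y$ is invariant, and $L^t_\omega(\Omega)$ stands for $L^t(\Omega,\Delta^\omega d^*y)$. For a function $g$ on $\cD$ let $g^y(x)=g(x+iy)$. The norm of $L^t(\R^n)$ is written $\|\cdot\|_t$, and
\[
\mathcal N_{u,\omega}(g)=\Big(\int_\Omega\|g^y\|_2^u\,\Delta^\omega(y)\,d^*y\Big)^{1/u}.
\]

Let $\SO$ be the class of entire functions $g(z)=\int e^{i(z|\xi)}\hat g(\xi)\,d\xi$ with $\hat g\in C_c^\infty(\Omega)$. The support of $\hat g$ is the \emph{spectrum} of $g$, and $\|g\|_t$ means $\|g^0\|_t$. We fix $\psi\in\SO$ with $|\psi(z)|\ge1$ for $|z|\le n$, and put $\psi_\Lambda(z)=\psi(z/\Lambda)$. A suitable $\hat\psi\ge0$ supported close to the origin gives such a function.

We use the Whitney decomposition of \cite{BBGR}. There are points $\eta_j\in\Omega$ and a smooth partition of unity $\{\chi_j\}$ on $\Omega$ with the following properties. Each $\chi_j$ is supported in $J(\eta_j,2)$, and the inverse Fourier transforms of the $\chi_j$ are bounded in $L^1$. For each $C$, both families $\{J(\eta_j,C)\}$ and $\{J(\eta_j^{-1},C)\}$ have bounded overlap.

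For real $\omega$, let $\Box^\omega$ be the Fourier multiplier $\Delta^\omega(\xi)$. If $g\in\SO$ has spectrum in $J(\eta,C)$, then
\begin{equation}\label{eq:mult}
\|(\Box^\omega g)^y\|_t\lesssim\Delta^\omega(\eta)e^{-c(y|\eta)}\|g\|_t\qquad(y\in\overline\Omega,\ 1\le t\le\infty).
\end{equation}
Indeed, by invariance we may take $\eta=e$. Every derivative of $\Delta^\omega(\xi)e^{-(y|\xi)}$ is then $O(e^{-c\tr y})$ near $J(e,C)$.

The gamma integral $\int_\Omega e^{-\tr y}\Delta^\omega(y)\,d^*y$ converges exactly when $\omega>a$ \cite[Chapter VII]{FK}. For such $\omega$ it gives
\begin{equation}\label{eq:gamma}
\begin{gathered}
\int_\Omega e^{-c(y|\eta)}\Delta^\omega(y)\,d^*y\simeq\Delta^{-\omega}(\eta),\\
\sum_je^{-c(y|\eta_j)}\Delta^\omega(\eta_j)\lesssim\Delta^{-\omega}(y).
\end{gathered}
\end{equation}

The next two lemmas are versions of results in \cite{BBGR,BBGRS}. We include their short proofs.

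\begin{lemma}\label{lem:LP}
Let $1<u<\infty$ and $\omega,\nu>a$, and let $\sigma$ be large. Below, $g_j$ denotes an element of $\SO$ with spectrum in $J(\eta_j,2)$.
\begin{itemize}
\item[(i)] If $h\in C_c(\cD)$, then $P_\sigma h=\sum g_j$ pointwise, with
\[
\sum_j\Delta^{-\omega}(\eta_j)\|g_j\|_u^u\lesssim\|h\|^u_{u,\omega}.
\]
\item[(ii)] Every finite sum $\sum g_j$ equals $P_\sigma h$ for some $h\in L^2_\nu\cap L^u_\omega$ with
\[
\|h\|^u_{u,\omega}\lesssim\sum_j\Delta^{-\omega}(\eta_j)\|g_j\|_u^u .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $K_\sigma(z,w)=c\int_\Omega e^{i(z-\bar w|\xi)}\Delta^\sigma(\xi)\,d\xi$, we have
\begin{equation}\label{eq:Phat}
\widehat{P_\sigma h}(\xi)=c\,\Delta^\sigma(\xi)\int_\Omega e^{-(y|\xi)}\widehat{h^y}(\xi)\Delta^\sigma(y)\,d^*y\qquad(\xi\in\Omega).
\end{equation}
Put $w_j(y)=\Delta^\sigma(\eta_j)\Delta^\sigma(y)e^{-c(y|\eta_j)}$.

For (i), take $\hat g_j=\chi_j\widehat{P_\sigma h}$. Then \eqref{eq:mult} gives $\|g_j\|_u\lesssim\int w_j(y)\|h^y\|_u\,d^*y$.

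For (ii), \eqref{eq:Phat} shows that we may take $h=c\,\Delta^\sigma\Box^\sigma\sum g_j$. Then \eqref{eq:mult} gives $\|h^y\|_u\lesssim\sum w_j(y)\|g_j\|_u$.

By \eqref{eq:gamma}, both $\int w_j\,d^*y$ and $\sum_jw_j(y)$ are bounded. So, by Jensen's inequality, the two estimates persist when each norm is raised to the power $u$. It remains to use
\[
\sum_j\Delta^{-\omega}(\eta_j)w_j(y)\lesssim\Delta^\omega(y),\qquad \int_\Omega w_j\Delta^\omega\,d^*y\lesssim\Delta^{-\omega}(\eta_j),
\]
which also follow from \eqref{eq:gamma}.
\end{proof}

\begin{lemma}\label{lem:Schur}
Let $\omega>a$, $1\le\rho<q_\omega$ and $c_j\ge0$. Then
\[
\Big\|\sum_jc_je^{-c(\cdot|\eta_j)}\Big\|^\rho_{L^\rho_\omega(\Omega)}\lesssim\sum_jc_j^\rho\Delta^{-\omega}(\eta_j).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be large, and recall that $\int|K_\sigma(iy,x+iy')|\,dx=c\,\Delta^{-\sigma}(y+y')$. Apply Lemma \ref{lem:plus} to $\varphi(y)\mathbf 1_{\{|x|\le R\}}$ with $\varphi\ge0$, divide by $R^{n/\rho}$, and let $R\to\infty$. This shows that
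\[
S\varphi(y)=\int_\Omega\Delta^{-\sigma}(y+y')\varphi(y')\Delta^\sigma(y')\,d^*y'
\]
defines a bounded operator on $L^\rho_\omega(\Omega)$. For $\varphi=\sum c_j\mathbf 1_{J(\eta_j^{-1},2)}$ we have $S\varphi(y)\gtrsim\sum c_j(1+(y|\eta_j))^{-r\sigma}$, and the lemma follows.
\end{proof}

\section{Carleson embeddings with loss}

\subsection{An inequality for Laplace transforms}
Let $e_1$ be a primitive idempotent and $e_0=e-e_1$. The Peirce decomposition is $\R^n=\R e_1\oplus W\oplus V_0$, where $\dim W=2a$ and $V_0$ is a subalgebra with unit $e_0$. The Frobenius transformation associated with $v\in W$ is
\[
\Theta_v(te_1+w+x_0)=te_1+(w+tv)+\big(x_0+2e_0(vw)+t\pi(v)\big),\qquad \pi(v)=e_0v^2;
\]
see \cite[Section VI.3]{FK}. It is an automorphism of $\Omega$, and $\Theta_v\Theta_w=\Theta_{v+w}$. It preserves $\Delta$, Lebesgue measure and the coordinate $(y|e_1)$. The quadratic map $\pi$ takes values in $V_0\cap\overline\Omega$ and $\tr\pi(v)=|v|^2/2$, so $\pi(v)\le\frac12|v|^2e_0$. We put
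\[
y_v=\Theta_ve=e+v+\pi(v).
\]
Then $\Delta(y_v)=1$ and $y_v\ge e_0$. Applying $\Theta_{-v'}$ and taking traces, we get
\begin{equation}\label{eq:close}
y_v\le Cy_{v'}\ \Longrightarrow\ |v-v'|^2\le2Cr .
\end{equation}

For $y\in\Omega$ let $I(y)=\{y':y/2\le y'\le y\}$. These sets all have the same invariant measure. If $I(y)$ meets $I(y')$, then $y\le2y'$ and $y'\le2y$. If $\Phi\ge0$ is decreasing on $\Omega$ and the sets $I(y_i)$ have bounded overlap, then
\begin{equation}\label{eq:decr}
\sum_i\Phi(y_i)^\rho\Delta^\omega(y_i)\lesssim\|\Phi\|^\rho_{L^\rho_\omega(\Omega)} .
\end{equation}

In this subsection and the next, we assume that $p\ge2q_\alpha$ and put
\[
\rho=\frac p2,\qquad \kappa=\frac{4\alpha}{p-2},\qquad\text{so that}\quad\frac{2\alpha}\rho=\frac\kappa{\rho'} .
\]
The assumption on $p$ says exactly that $\kappa\le\dim W$.

For a separated set $E\subset W$, H\"older's inequality and \eqref{eq:decr} give the estimate \eqref{eq:gain} below with a constant in place of $\varepsilon$. For Laplace transforms this constant can be made small.

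\begin{lemma}\label{lem:Laplace}
Let $\theta>\kappa$. For every $\varepsilon>0$ there is a finite set $E\subset W$, of cardinality $M\ge1$, with two properties. First,
\begin{equation}\label{eq:Frost}
\#\{v\in E:|v-w|\le H\}\le CH^\theta\qquad(w\in W,\ H\ge1),
\end{equation}
with $C$ independent of $\varepsilon$. Second, if $\Phi(y)=\int_\Omega e^{-(y|\xi)}d\mathfrak m(\xi)$ for a positive measure $\mathfrak m$, then
\begin{equation}\label{eq:gain}
\sum_{v\in E}\Phi(y_v)\le\varepsilon M^{1/\rho'}\|\Phi\|_{L^\rho_\alpha(\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be the integer with $k-1<\kappa\le k$. Since $k\le\dim W$, we may identify $\R^k$ isometrically with a subspace of $W$. Let $L<R$ be powers of $2$ with $L^2>4r$, and put
\[
E=L\mathbb Z^k\cap[0,R)^k,\qquad M=(R/L)^k,\qquad T=L^2/2 .
\]
We may assume that $\|\Phi\|_{L^\rho_\alpha(\Omega)}=1$. Call $\xi\in\Omega$ \emph{degenerate} if $(\pi(\zeta)|\xi)\le1/T$ for some unit vector $\zeta\in\R^k$. Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ is the contribution of the degenerate $\xi$.

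\smallskip
\emph{Degenerate frequencies.} Let $Z_0$ be a $1/L$-net of the unit sphere of $\R^k$ with $\#Z_0\lesssim L^{k-1}$. Let $Z\subset Z_0$ be a maximal subset for which the sets $I(e+T\pi(\zeta))$, $\zeta\in Z$, are disjoint. For $v\in E$ and $\zeta\in Z_0$ put
\[
y_{v,\zeta}=\Theta_v(e+T\pi(\zeta))=y_v+T\pi(\zeta).
\]
Then $\Delta(y_{v,\zeta})\ge T/2$. Suppose that $y_{v,\zeta}\le2y_{v',\zeta'}$. Applying $\Theta_{-v'}$ and taking traces gives $|v-v'|^2\le2r+T<L^2$, so $v=v'$. Hence the sets $I(y_{v,\zeta})$, $(v,\zeta)\in E\times Z$, are disjoint.

Let $\xi$ be degenerate. The quadratic form $(\pi(\cdot)|\xi)$ is nonnegative and at most $\frac12|\cdot|^2(e_0|\xi)$. Therefore some $\zeta_0\in Z_0$ satisfies
\[
T(\pi(\zeta_0)|\xi)\le2+(e_0|\xi)\le2+(y_v|\xi).
\]
By maximality, $y_{v,\zeta}\le2y_{v,\zeta_0}$ for some $\zeta\in Z$. For this $\zeta$ we have $(y_{v,\zeta}|\xi)\le4(y_v|\xi)+4$. It follows that $\Phi_1(y_v)\lesssim\sum_{\zeta\in Z}\Phi(y_{v,\zeta}/4)$. By H\"older's inequality and \eqref{eq:decr},
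\begin{equation}\label{eq:A}
\sum_{v\in E}\Phi_1(y_v)\lesssim(ML^{k-1})^{1/\rho'}L^{-2\alpha/\rho}=(ML^{k-1-\kappa})^{1/\rho'} .
\end{equation}

\smallskip
\emph{Nondegenerate frequencies.} For such a $\xi$, the function $v\mapsto(y_v|\xi)$ is a positive quadratic polynomial on $\R^k$ whose quadratic part is at least $|v|^2/T$. Thus $(y_v|\xi)\ge2|v-v_\xi|^2/L^2$, where $v_\xi$ is its minimum point. Consequently
\begin{equation}\label{eq:Gauss}
\sum_{v\in E}e^{-(y_v|\xi)/2}\lesssim1 .
\end{equation}

For $1\le2^i\le R$, let $\mathcal Q_i$ be the partition of $[0,R)^k$ into cubes of side $2^i$. For $Q\in\mathcal Q_i$ with centre $v_Q$, put
\[
y_Q=\Theta_{v_Q}(4^{-i}e_1+e_0),\qquad\text{so that}\quad\Delta(y_Q)=4^{-i}.
\]
Suppose that $I(y_Q)$ meets $I(y_{Q'})$. Pairing with $e_1$ shows that the two cubes have the same side $2^i$. Taking traces as before then gives $|v_Q-v_{Q'}|\lesssim2^i$. So the sets $I(y_Q)$ of all generations together have bounded overlap. With $C_0=r+k$, \eqref{eq:decr} gives
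\begin{equation}\label{eq:levels}
\sum_id_i^\rho\lesssim1,\qquad\text{where}\quad d_i^\rho=4^{-i\alpha}\sum_{Q\in\mathcal Q_i}\Phi\Big(\frac{y_Q}{2C_0}\Big)^\rho .
\end{equation}

If $v\in Q$, then $\tr\Theta_{-v}y_Q\le C_0$, and hence $y_Q\le C_0y_v$. Together with \eqref{eq:Gauss}, this gives
\[
\sum_{v\in E\cap Q}\Phi_2(y_v)\lesssim\Phi\Big(\frac{y_Q}{2C_0}\Big).
\]
We sum over $Q\in\mathcal Q_i$ and use H\"older's inequality. For \emph{every} $i$ we obtain
\begin{equation}\label{eq:B}
\sum_{v\in E}\Phi_2(y_v)\lesssim(R2^{-i})^{k/\rho'}4^{i\alpha/\rho}d_i=\big(R^k2^{i(\kappa-k)}\big)^{1/\rho'}d_i .
\end{equation}

\smallskip
\emph{Choice of $L$ and $R$.} Suppose first that $\kappa<k$. Decreasing $\theta$ if necessary, assume that $\theta<k$. Take $L\simeq R^{1-\theta/k}$, so that $M\simeq R^\theta$. A ball of radius $H\ge1$ contains at most
\[
C\min\{M,(1+H/L)^k\}\lesssim H^\theta
\]
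points of $E$, which is \eqref{eq:Frost}. By \eqref{eq:A}, and by \eqref{eq:B} with $2^i=R$,
\[
M^{-1/\rho'}\sum_{v\in E}\Phi(y_v)\lesssim L^{(k-1-\kappa)/\rho'}+R^{(\kappa-\theta)/\rho'} .
\]
The right side tends to $0$ as $R\to\infty$.

Suppose now that $\kappa=k$; this includes the endpoint $p=2q_\alpha$. Then \eqref{eq:Frost} is clear. By \eqref{eq:levels}, some $i$ has $d_i\lesssim(\log R)^{-1/\rho}$. Hence
\[
M^{-1/\rho'}\sum_{v\in E}\Phi(y_v)\lesssim L^{-1/\rho'}+L^{k/\rho'}(\log R)^{-1/\rho}.
\]
We choose first $L$ and then $R$ large.
\end{proof}

\subsection{A family of measures}
We write $|\mu|$ for the total mass of $\mu$.

\begin{proposition}\label{prop:measure}
Let $p\ge2q_\alpha$ and $0<t<p$. Let $s>1$ and $\gamma>a$ satisfy
\begin{equation}\label{eq:dim}
\kappa(s-2)<4\gamma .
\end{equation}
For every $\varepsilon>0$ there is a finite positive measure $\mu\neq0$, with compact support in $\{\Delta(\im z)=1\}$, that has the following properties. The implicit constants do not depend on $\varepsilon$.
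\begin{itemize}
\item[(i)] $\|g\|_{L^u(\mu)}\lesssim\|g\|_{u,\omega}$ for $u>0$, $\omega>a$ and $g\in A^u_\omega$.
\item[(ii)] $\|f\|_{L^t(\mu)}\le\varepsilon|\mu|^{\frac1t-\frac1p}\|f\|_{p,\alpha}$ for $f\in A^p_\alpha$.
\item[(iii)] There is $F\in\SO$ with $\|F\|_{s,\gamma}=1$ and $\int|F|\,d\mu\gtrsim|\mu|^{1/s'}$.
\item[(iv)] For $u>2$, $\omega,\nu>a$ and $g\in A^2_\nu$,
\[
\|g\|_{L^2(\mu)}\lesssim|\mu|^{\frac12-\frac1u}\sup_{\Lambda>0}\Lambda^{-n(\frac12-\frac1u)}\mathcal N_{u,\omega}(\psi_\Lambda g).
\]
\end{itemize}
Condition \eqref{eq:dim} holds whenever $s<p$ and $\gamma/s\ge\alpha/p$.
\end{proposition}

\begin{proof}
The last sentence follows from $\kappa(s-2)=4s\,\frac\alpha p\cdot\frac{1-2/s}{1-2/p}$.

Choose $\theta>\kappa$ with $\theta(s-2)<4\gamma$. Let $E$ be given by Lemma \ref{lem:Laplace} for a small number $\varepsilon_1$. Take $\Lambda\ge\max_{v\in E}|y_v|$ and define $\mu$ by
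\[
\int\varphi\,d\mu=\sum_{v\in E}\int_{|x|\le\Lambda}\varphi(x+iy_v)\,dx .
\]
Then $|\mu|\simeq M\Lambda^n$, and $|\psi_\Lambda|\ge1$ on the support of $\mu$. In particular
\begin{equation}\label{eq:slices}
\int|g|^2d\mu\le\sum_{v\in E}\Phi_g(y_v),\qquad\text{where}\quad\Phi_g(y)=\|(\psi_\Lambda g)^y\|_2^2 .
\end{equation}

(i) A ball $B_\delta(z)$ containing $x_0+iy_{v'}$ lies in $x_0+\Theta_{v'}B_{2\delta}(ie)$. By \eqref{eq:close} and \eqref{eq:Frost}, it meets boundedly many of the slices $\R^n+iy_v$, each in a set of bounded Lebesgue measure. So $\mu(B_\delta(z))\lesssim1$. Moreover $\Delta(\im z)\simeq1$ whenever $\mu(B_\delta(z))\ne0$. Now apply \eqref{eq:mean}.

(ii) By H\"older's inequality, $\Phi_f(y)\lesssim\Lambda^{n/\rho'}\|f^y\|_p^2$. The mean value inequality gives $\|f^y\|_p\lesssim\Delta^{-\alpha/p}(y)\|f\|_{p,\alpha}$. Hence $(\psi_\Lambda f)(\cdot+iy)$ belongs to the Hardy space $H^2(\cD)$ for every $y\in\Omega$. By the Paley--Wiener theorem, $\Phi_f$ is the Laplace transform of a positive measure on $\Omega$. Therefore \eqref{eq:gain} and \eqref{eq:slices} give
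\[
\int|f|^2d\mu\lesssim\varepsilon_1|\mu|^{1-2/p}\|f\|^2_{p,\alpha}.
\]
For $t\le2$, we deduce (ii) by H\"older's inequality, taking $\varepsilon_1$ small. For $2<t<p$, we interpolate with the bound $\|f\|_{L^p(\mu)}\lesssim\|f\|_{p,\alpha}$ from (i).

(iii) Let $\xi_v=\Theta_{-v}^*e\in\Omega$, so that $(y|\xi_v)=\tr\Theta_{-v}y$. Consider
\[
F(z)=\psi_\Lambda(z)\sum_{v\in E}X_ve^{i(z|\xi_v)} .
\]
For $|x|\le\Lambda$ we have $\E|F(x+iy_v)|\ge|\E[X_vF(x+iy_v)]|\ge\exp(-r)$. Thus $\E\int|F|\,d\mu\gtrsim|\mu|$. It suffices to prove that $\E\|F\|^s_{s,\gamma}\lesssim|\mu|$, since some choice of signs then gives (iii) after normalization.

By Khinchine's inequality,
\[
\E\|F\|^s_{s,\gamma}\lesssim\Lambda^n\int_\Omega G(y)^{s/2}\Delta^\gamma(y)\,d^*y,\qquad G(y)=\sum_{v\in E}e^{-2(y|\xi_v)} .
\]
If $s\le2$, the integral is $O(M)$, by subadditivity and the changes of variables $y\mapsto\Theta_vy$.

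Let $s>2$. The function $v\mapsto(y|\xi_v)$ is a positive quadratic polynomial on $W$ with quadratic part $\frac12(y|e_1)|v|^2$. So it is at least $\frac12(y|e_1)|v-w|^2$ for some $w\in W$ depending on $y$. By \eqref{eq:Frost}, $G(y)\lesssim1+(y|e_1)^{-\theta/2}$. Use this bound for the factor $G^{s/2-1}$, expand the remaining factor $G$, and change variables as before. This gives
\[
\int_\Omega G^{s/2}\Delta^\gamma\,d^*y\lesssim M\int_\Omega\big(1+(y|e_1)^{-\theta(s-2)/4}\big)e^{-2\tr y}\Delta^\gamma(y)\,d^*y .
\]
Here $(y|e_1)$ is the first principal minor of $y$. By \cite[Theorem VII.1.1]{FK}, the gamma integral of a generalized power with exponents $(s_1,\dots,s_r)$ converges when $s_j>a\frac{j-1}{r-1}$ for all $j$. Our exponents are $(\gamma,\dots,\gamma)$ and $(\gamma-\theta(s-2)/4,\gamma,\dots,\gamma)$. So the last integral is finite, by the choice of $\theta$.

(iv) The function $\Phi_g$ is decreasing, because $\psi_\Lambda g\in A^2_\nu$. The sets $I(y_v)$, $v\in E$, have bounded overlap by \eqref{eq:close} and \eqref{eq:Frost}. By \eqref{eq:slices}, H\"older's inequality and \eqref{eq:decr},
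\[
\int|g|^2d\mu\lesssim M^{1-2/u}\mathcal N_{u,\omega}(\psi_\Lambda g)^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Condition \eqref{eq:Lue} is always sufficient for the embedding, by \eqref{eq:mean} and H\"older's inequality.

Let $p<2q_\alpha$, and assume that the embedding holds. Let $D$ be the function in \eqref{eq:Lue} and let $\{z_j\}$ be finite and $1$-separated. By \eqref{eq:Kor}, Khinchine's inequality and Lemma \ref{lem:random},
\[
\sum_j|c_j|^qD(z_j)\lesssim\int\Big(\sum_j|c_jk_{z_j}|^2\Big)^{q/2}d\mu
\lesssim\E\Big\|\sum_jX_jc_jk_{z_j}\Big\|^q_{p,\alpha}\lesssim\Big(\sum_j|c_j|^p\Big)^{q/p}.
\]
Duality and \eqref{eq:discr} give \eqref{eq:Lue}.

Let $p\ge2q_\alpha$. Apply Proposition \ref{prop:measure} with $t=q$, $s=p/q$, a large $\gamma$, and $\varepsilon^q=2^{-j}$. Put $\mu_j=|\mu|^{-1/s'}\mu$, and note that $s'=p/(p-q)$. By (ii), $\int|f|^qd\mu_j\le2^{-j}\|f\|^q_{p,\alpha}$. By (iii) and \eqref{eq:mean}, $\|\mu_j(B_\delta(\cdot))\|_{L^{s'}(\lambda)}\gtrsim1$. Powers of $\Delta$ play no role here, since $\Delta\simeq1$ on the support of this function. So $A^p_\alpha$ embeds in $L^q(\sum_jj\mu_j)$, while $\sum_jj\mu_j$ violates \eqref{eq:Lue}. \qed

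\section{Toeplitz operators from $A^p_\alpha$ to $\B^q_\beta$}

In this section and the next, the parameters are those of Theorems \ref{thm:T} and \ref{thm:H}.

\subsection{Products with test functions}
We compute norms in the target space by
\begin{equation}\label{eq:dual}
\|G\|_{q,\beta+mq}=\sup\{|\langle G,h\rangle_\sigma|:\ h\in C_c(\cD),\ \|h\|_{q',\beta'}\le1\}.
\end{equation}
For $h\in C_c(\cD)$ we have $P_\sigma h\in A^2_\nu$, and Fubini's theorem gives
\begin{equation}\label{eq:adj}
\langle\Box^mP_\nu\varphi,h\rangle_\sigma=c\,\langle\varphi,P_\sigma h\rangle_\nu\qquad(\varphi\in L^2_\nu).
\end{equation}
So (P) is equivalent to
\begin{equation}\label{eq:Pdual}
\|\Delta^{\tau_2}P_\sigma h\|_{L^{p_0'}(\lambda)}\lesssim\|h\|_{q',\beta'}\qquad(h\in C_c(\cD)).
\end{equation}

From \eqref{eq:repr} and H\"older's inequality,
\begin{equation}\label{eq:pair}
|\langle b,F\rangle_\nu|\lesssim\|b\|_*\|F\|_{s,\gamma}\qquad(b,F\in A^2_\nu).
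\end{equation}
Next, $|\Box^mP_\nu\varphi|\lesssim P^+_\sigma(\Delta^{-m}|\varphi|)$, and $P^+_\sigma$ is symmetric for $\langle\cdot,\cdot\rangle_\sigma$. Lemma \ref{lem:plus} and duality therefore give
\begin{equation}\label{eq:Pstar}
\|P_\nu\varphi\|_*\lesssim\|\Delta^{\nu+\nr-\tau}\varphi\|_{L^{s'}(\lambda)}\qquad(\varphi\in L^2_\nu),\quad\text{if } s<q_\gamma .
\end{equation}

We consider two estimates, both for all $h\in C_c(\cD)$:
\begin{align}
\|fP_\sigma h\|_{s,\gamma}&\lesssim\|f\|_{p,\alpha}\|h\|_{q',\beta'}&&(f\in A^p_\alpha),\tag{M}\label{M}\\
|\langle b,fP_\sigma h\rangle_\nu|&\lesssim\|b\|_*\|f\|_{p,\alpha}\|h\|_{q',\beta'}&&(b\in A^2_\nu,\ f\in A^p_\alpha\cap H^\infty).\tag{M$'$}\label{Mp}
\end{align}
The next lemma is needed only for $q<2$.

\begin{lemma}\label{lem:small}
Let $q<\min\{2,p\}$ and $u=q'$, and assume \eqref{Mp}. Then $u<2q_{\beta'}$, and
\begin{equation}\label{eq:local}
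\mathcal N_{u,\beta'}(\psi_\Lambda P_\sigma h)\lesssim\Lambda^{n(\frac12-\frac1u)}\|h\|_{u,\beta'}\qquad(h\in C_c(\cD),\ \Lambda>0).
\end{equation}
\end{lemma}

\begin{proof}
Since $P_\sigma$ is bounded on $L^2_\nu$, \eqref{Mp} extends to $h\in L^2_\nu\cap L^u_{\beta'}$.

\smallskip
\emph{Step 1.} Let $g=\sum g_j$ be a finite sum as in Lemma \ref{lem:LP}, with spectrum in $\{\xi\le\eta\}$ for some $\eta\in\Omega$. We claim that
\begin{equation}\label{eq:band}
\Delta^{-\beta'}(\eta)\|g\|_u^u\lesssim\sum_j\Delta^{-\beta'}(\eta_j)\|g_j\|_u^u .
\end{equation}
By Lemma \ref{lem:LP}(ii), it suffices to bound the left side by $C\|h\|^u_{u,\beta'}$ when $g=P_\sigma h$ with $h\in L^2_\nu\cap L^u_{\beta'}$. This bound is invariant under the linear automorphisms of $\Omega$, so we may take $\eta=e$.

Let $f=\sum_{l\in\mathbb Z^n}X_lc_l\psi(\cdot-l)$ be a finite sum. By \eqref{eq:mult} and \eqref{eq:gamma}, $\|f\|_{p,\alpha}\lesssim\|f\|_p\lesssim\|(c_l)\|_{\ell^p}$. The spectrum of $fg$ lies in a fixed compact subset of $\Omega$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on that set.

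Given a Schwartz function $\varphi$ on $\R^n$, define $b\in\SO$ by $\hat b=\Delta^\nu\chi\hat\varphi$. Then $\|b\|_*\lesssim\|\varphi\|_{s'}$, again by \eqref{eq:mult} and \eqref{eq:gamma}. By Plancherel's theorem, $\langle b,fg\rangle_\nu=c\int_{\R^n}\varphi\overline{fg}\,dx$. So \eqref{Mp} yields
\[
\|fg\|_s\lesssim\|(c_l)\|_{\ell^p}\|h\|_{u,\beta'} .
\]
Let $\Gamma_l$ be the $L^s$ norm of $g$ on $l+[0,1]^n$. Averaging over the signs gives
\[
\|(c_l\Gamma_l)\|_{\ell^s}\lesssim\|(c_l)\|_{\ell^p}\|h\|_{u,\beta'} .
\]
Since $\frac1s=\frac1p+\frac1u$, it follows that $\|(\Gamma_l)\|_{\ell^u}\lesssim\|h\|_{u,\beta'}$. Finally, $g$ is reproduced by convolution with a fixed Schwartz function. Hence $|g|\lesssim\sum_{l'}(1+|l-l'|)^{-n-1}\Gamma_{l'}$ on $l+[0,1]^n$, and $\|g\|_u\lesssim\|(\Gamma_l)\|_{\ell^u}$. This proves \eqref{eq:band}.

\smallskip
\emph{Step 2.} Apply \eqref{eq:band} with $\eta=e$ and $g_j=X_jc_j\psi_\Lambda e^{i(\cdot|\eta_j)}$, for finitely many $j$ with $\eta_j\le e/2$ and for large $\Lambda$. Khinchine's inequality gives
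\[
\Big(\sum|c_j|^2\Big)^{u/2}\lesssim\sum|c_j|^u\Delta^{-\beta'}(\eta_j).
\]
By duality, $\sum_{\eta_j\le e/2}\Delta^{\omega}(\eta_j)<\infty$ for $\omega=2\beta'/(u-2)$. So $\Delta^\omega$ is integrable for $d^*\xi$ on $\{\xi\in\Omega:\xi\le e/4\}$. By homogeneity the gamma integral converges, so $\omega>a$. This means that $u<2q_{\beta'}$.

\smallskip
\emph{Step 3.} By dilation, it suffices to prove \eqref{eq:local} for $\Lambda=1$. Decompose $P_\sigma h$ by Lemma \ref{lem:LP}(i). By Fatou's lemma we may replace it with a finite partial sum $g=\sum g_j$.

For each $j$ choose $l(j)$ with $\eta_j+e\in J(\eta_{l(j)},2)$, and put $G_l=\sum_{l(j)=l}g_j$. The spectrum of $G_l$ lies in $\{\xi\le4\eta_l\}$. The spectrum of $\psi G_l$ lies in $J(\eta_l,C)$ for a fixed $C$, and these sets have bounded overlap. By Plancherel's theorem and H\"older's inequality,
\[
\|(\psi g)^y\|_2^2\lesssim\sum_le^{-c(y|\eta_l)}\|\psi G_l\|_2^2\lesssim\sum_le^{-c(y|\eta_l)}\|G_l\|_u^2 .
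\]
By Step 2, Lemma \ref{lem:Schur} applies with $\rho=u/2$. Combining it with \eqref{eq:band}, we get
\[
\mathcal N_{u,\beta'}(\psi g)^u\lesssim\sum_l\Delta^{-\beta'}(\eta_l)\|G_l\|_u^u\lesssim\sum_j\Delta^{-\beta'}(\eta_j)\|g_j\|_u^u\lesssim\|h\|^u_{u,\beta'} .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:products}
\leavevmode
\begin{itemize}
\item[(i)] Condition {\rm(P)} holds if $q'<q_{\beta'}$, and in particular if $q\ge2$. In all cases, {\rm(P)} $\Rightarrow$ \eqref{M} $\Rightarrow$ \eqref{Mp}.
\item[(ii)] If \eqref{Mp} and {\rm(R)} hold, then $s<q_\gamma$ and {\rm(P)} holds.
\item[(iii)] Suppose that \eqref{Mp} holds and {\rm(R)} fails. For every $\varepsilon>0$ there are a finite positive measure $\mu$ with compact support and $F\in\SO$ such that $\|F\|_{s,\gamma}=\int|F|\,d\mu=1$ and
\[
\int|fP_\sigma h|\,d\mu\le\varepsilon\|f\|_{p,\alpha}\|h\|_{q',\beta'}\qquad(f\in A^p_\alpha,\ h\in C_c(\cD)).
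\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $q'<q_{\beta'}$, Lemma \ref{lem:plus} bounds $\Delta^{\tau_2}P_\sigma h$ in $L^{q'}(\lambda)$. Then \eqref{eq:samp} bounds it in $L^\infty$. Since $p_0'\ge q'$, \eqref{eq:Pdual} follows. The two implications follow from H\"older's inequality and from \eqref{eq:pair}.

(ii) If $p\le q$, then $s=1<q_\gamma$. If $q<p$, then $p<2q_\alpha$. Also $q'<2q_{\beta'}$, trivially for $q\ge2$ and by Lemma \ref{lem:small} for $q<2$. Hence
\begin{equation}\label{eq:add}
\frac{\gamma+a}s=\frac{\alpha+a}p+\frac{\beta'+a}{q'}>\frac a2+\frac a2,
\end{equation}
that is, $s<q_\gamma$.

By (i), it remains to prove (P) for $q<2$. In this case (R) implies $p<2q_\alpha$. Take $b=P_\nu\varphi$ with $\varphi\in C_c(\cD)$ in \eqref{Mp}. Since $\langle b,fP_\sigma h\rangle_\nu=\langle\varphi,fP_\sigma h\rangle_\nu$, \eqref{eq:Pstar} shows that \eqref{M} holds for bounded $f$. Now apply Lemma \ref{lem:diag} to the map $f\mapsto fP_\sigma h$, with $(t,\omega)=(s,\gamma)$. Here $D=\Delta^{\tau_2}P_\sigma h$ and $\ell=p_0'$, so we obtain \eqref{eq:Pdual}.

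(iii) We have $q<p$ and $p\ge2q_\alpha$. Also $s<p$ and $\gamma/s>\alpha/p$, so Proposition \ref{prop:measure} applies. We use it with $t=\max\{q,2\}$.

If $q\ge2$, part (i) of that proposition and Lemma \ref{lem:plus} give
\[
\|P_\sigma h\|_{L^{t'}(\mu)}\lesssim|\mu|^{\frac1{t'}-\frac1{q'}}\|h\|_{q',\beta'} .
\]
If $q<2$, the same bound follows from part (iv) and \eqref{eq:local}. In both cases, part (ii) and H\"older's inequality give
\[
\int|fP_\sigma h|\,d\mu\lesssim\varepsilon|\mu|^{1/s'}\|f\|_{p,\alpha}\|h\|_{q',\beta'} .
\]
Take $F$ from part (iii) and divide $\mu$ by $\int|F|\,d\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:T}}
Whenever $T^\sigma_\mu f$ converges absolutely, it is holomorphic by \eqref{eq:Kor}, and Fubini's theorem gives
\begin{equation}\label{eq:form}
\langle T^\sigma_\mu f,h\rangle_\sigma=\int f\,\overline{P_\sigma h}\,d\mu\qquad(h\in C_c(\cD)).
\end{equation}
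By the mean value property, each $K_\sigma(\cdot,z)$ has the form $P_\sigma h$ with $h\in C_c(\cD)$. Consequently an estimate
\begin{equation}\label{eq:abs}
\int|fP_\sigma h|\,d\mu\le C_\mu\|f\|_{p,\alpha}\|h\|_{q',\beta'}
\end{equation}
implies absolute convergence. By \eqref{eq:dual}, it also implies that $\|T^\nu_\mu\|\lesssim C_\mu$.

\smallskip
(b) $\Rightarrow$ (a). Condition (P) gives \eqref{M}. By \eqref{eq:mean} and H\"older's inequality, \eqref{eq:abs} then holds with $C_\mu\lesssim\|\hat\mu\|_{L^{s'}(\lambda)}$.

Conversely, let $T^\nu_\mu$ be bounded. Because of (R), we may apply Lemma \ref{lem:diag} to $T^\sigma_\mu$, with $(t,\omega)=(q,\beta+mq)$. The proofs of Lemmas \ref{lem:random} and \ref{lem:diag} work for any large real $N$, and here we take $N=\sigma+\nr$. Then $k_w=c\,\Delta^{N-\tau_1}(\im w)K_\sigma(\cdot,w)$ with $c>0$. Since $(\omega+\nr)/q=N-\tau_2$, we obtain from \eqref{eq:Kor}
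\[
D(w)=c\,\Delta^{2N-\tau}(\im w)\int|K_\sigma(w,z)|^2\,d\mu(z)\gtrsim\hat\mu(w).
\]
Hence $\|\hat\mu\|_{L^{s'}(\lambda)}\lesssim\|T^\nu_\mu\|$.

\smallskip
(a) $\Rightarrow$ (b). Let $0\le\varphi\in L^{s'}(\lambda)$ and $d\mu=\varphi\Delta^\tau d\lambda$. Then $\hat\mu\in L^{s'}(\lambda)$, so $T^\nu_\mu$ is bounded. Since $\varphi$ is arbitrary, \eqref{eq:form} shows that the products $fP_\sigma h$, with $\|f\|_{p,\alpha}\le1$ and $\|h\|_{q',\beta'}\le1$, lie in $L^s_\gamma$, and that the functions $f\overline{P_\sigma h}$ form a weakly bounded set there. The uniform boundedness principle gives \eqref{M}, and hence \eqref{Mp}.

Suppose that (R) fails. Let $\mu_j$ be the measure of Proposition \ref{prop:products}(iii) for $\varepsilon=2^{-j}$. Applying \eqref{eq:mean} to the corresponding $F$ gives $\|\hat\mu_j\|_{L^{s'}(\lambda)}\gtrsim1$. The measure $\mu=\sum_jj\mu_j$ satisfies \eqref{eq:abs}. It is locally finite, because $f$ and $P_\sigma h$ can be chosen without zeros. So $T^\nu_\mu$ is bounded although $\hat\mu\notin L^{s'}(\lambda)$, which contradicts (a). Thus (R) holds, and (P) follows from Proposition \ref{prop:products}(ii).

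\smallskip
When $q\ge2$, \eqref{Mp} always holds. The measure just constructed then proves the last assertion of the theorem. \qed

\section{Hankel operators from $A^p_\alpha$ to $\B^q_\beta$}

\begin{proof}[Proof of Theorem \ref{thm:H}]
By \eqref{eq:dual}, and by \eqref{eq:adj} with $\varphi=b\bar f$,
\begin{equation}\label{eq:Hform}
\|h_b\|\simeq\sup\big\{|\langle b,fP_\sigma h\rangle_\nu|:\ \|f\|_{p,\alpha}\le1,\ \|h\|_{q',\beta'}\le1\big\},
\end{equation}
where $f\in A^p_\alpha\cap H^\infty$ and $h\in C_c(\cD)$. So the estimate $\|h_b\|\lesssim\|b\|_*$ is the same as \eqref{Mp}.

Assume (R) and (P). By Proposition \ref{prop:products}, \eqref{Mp} holds and $s<q_\gamma$. For the reverse estimate, suppose that $\|h_b\|<\infty$. We apply Lemma \ref{lem:diag} to $T=\Box^mh_b$, with $(t,\omega)=(q,\beta+mq)$ and $N$ an integer. We have
\[
(Tk_w)(w)=c\,\Delta^{N-\tau_1}(\im w)\int K_{\sigma+N}(w,z)b(z)\,dV_\nu(z)
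=c\,\Delta^{N-\tau_1}(\im w)\,\Box^{m+N}b(w).
\]
Thus $D=c\,\Delta^{\nu+\nr-\tau}\varphi$, where $\varphi=\Delta^{m+N}\Box^{m+N}b$. By \eqref{eq:repr}, $b=cP_\nu\varphi$. So \eqref{eq:Pstar} gives
\[
\|b\|_*\lesssim\|D\|_{L^{s'}(\lambda)}\lesssim\|h_b\| .
\]

Conversely, assume that $\|h_b\|\simeq\|b\|_*$, so that \eqref{Mp} holds. Suppose that (R) fails, and take $\mu$ and $F$ from Proposition \ref{prop:products}(iii). Write $F=\vartheta|F|$ with $|\vartheta|=1$, and put
\[
b=\int K_\nu(\cdot,w)\vartheta(w)\,d\mu(w).
\]
Since $\mu$ has compact support, $b\in A^2_\nu$ and $\langle b,G\rangle_\nu=\int\vartheta\overline G\,d\mu$ for $G\in A^2_\nu$. By \eqref{eq:Hform}, $\|h_b\|\lesssim\varepsilon$. On the other hand $\langle b,F\rangle_\nu=1$, so $\|b\|_*\gtrsim1$ by \eqref{eq:pair}. This is a contradiction for small $\varepsilon$. Hence (R) holds, and so does (P), by Proposition \ref{prop:products}(ii).
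\end{proof}

\begin{remark}
Let $2\le q<p$, $p\ge2q_\alpha$ and $2\tau\ne\nu+\nr$. Then there is a single $b\in A^2_\nu$ with $h_b$ bounded and $\|b\|_*=\infty$. Otherwise the closed graph theorem would give $\|b\|_*\lesssim\|h_b\|+\|b\|_{2,\nu}$. Replacing $b$ by $b(R\,\cdot)$ multiplies $\|b\|_*$ and $\|h_b\|$ by $R^{-r(\nu+\nr-\tau)}$, and multiplies $\|b\|_{2,\nu}$ by $R^{-r(\nu+\nr)/2}$. These powers differ, so the term $\|b\|_{2,\nu}$ could be removed. This contradicts Theorem \ref{thm:H}.
\end{remark}

\section{Weak factorization of Bergman spaces}

\begin{proof}[Proof of Theorem \ref{thm:W}]
By H\"older's inequality, $A^p_\alpha\otimes A^q_\beta$ embeds continuously in $A^s_\gamma$.

Suppose that $p<2q_\alpha$ and $q<2q_\beta$. As in \eqref{eq:add}, $s<q_\gamma$. So $P_{2N-n/r}$ is bounded on $L^s_\gamma$ for large $N$, by Lemma \ref{lem:plus}. The atomic decomposition theorem of \cite{NS1} (see also \cite[Section 3]{NS2}) then applies. It provides a separated sequence $\{z_j\}$ such that every $F\in A^s_\gamma$ is the sum in $A^s_\gamma$ of a series
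\[
F=\sum_jc_j\,\Delta^{2N-(\gamma+\nr)/s}(\im z_j)\,\Delta^{-2N}\Big(\frac{\cdot-\bar z_j}{2i}\Big)=\sum_jc_j\,k^{p,\alpha}_{z_j}k^{q,\beta}_{z_j},
\]
with $\|(c_j)\|_{\ell^s}\lesssim\|F\|_{s,\gamma}$.

We split the atoms with random signs. This is the dual form of the argument of \cite{PZ2}; compare \cite{LW} for the polydisc. Write $c_j=c_j'c_j''$ with $|c_j'|=|c_j|^{s/p}$ and $|c_j''|=|c_j|^{s/q}$. For a finite set $S$ of indices, put
\[
f=\sum_{j\in S}X_jc_j'k^{p,\alpha}_{z_j},\qquad g=\sum_{j\in S}X_jc_j''k^{q,\beta}_{z_j}.
\]
The part of the series indexed by $S$ equals $\E(fg)$, which is a finite convex combination of products. By Lemma \ref{lem:random}, its norm in the weak product is at most
\[
\big(\E\|f\|^p_{p,\alpha}\big)^{1/p}\big(\E\|g\|^q_{q,\beta}\big)^{1/q}\lesssim\Big(\sum_{j\in S}|c_j|^s\Big)^{1/s}.
\]
So the series converges in $A^p_\alpha\otimes A^q_\beta$, and $F$ belongs to this space.

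For the converse we may assume, by symmetry, that $p\ge2q_\alpha$. We have $q'<p$, $s<p$ and $\gamma/s>\alpha/p$. Take $\mu$ and $F$ from Proposition \ref{prop:measure}, with $t=q'$. For $f\in A^p_\alpha$ and $g\in A^q_\beta$,
\[
\int|fg|\,d\mu\le\|f\|_{L^{q'}(\mu)}\|g\|_{L^q(\mu)}\lesssim\varepsilon|\mu|^{1/s'}\|f\|_{p,\alpha}\|g\|_{q,\beta}.
\]
Since $\int|F|\,d\mu\gtrsim|\mu|^{1/s'}$, the norm of $F$ in $A^p_\alpha\otimes A^q_\beta$ is at least a constant times $1/\varepsilon$, while $\|F\|_{s,\gamma}=1$. As $\varepsilon$ is arbitrary, the open mapping theorem shows that $A^p_\alpha\otimes A^q_\beta\ne A^s_\gamma$.
\end{proof}

\end{document}
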